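# Poles of Yangian modules from a single matrix coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gautam and Wendlandt computed the poles of the Drinfeld currents on a finite-dimensional irreducible Yangian module, in terms of its Drinfeld polynomials and the inverse $q$-Cartan matrix. We give a short algebraic proof of their theorem. It uses no transfer operators, difference equations, coproduct or case-by-case computation. The only result about Yangians that it quotes is Drinfeld's classification, which is needed to state the theorem.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ ($i\in I$). Let $W$ be its Weyl group and $w_0$ the longest element, and define $j^*$ by $w_0\varpi_j=-\varpi_{j^*}$. Normalize the invariant form so that short roots have squared length $2$. Put
$$d_i=\tfrac12(\alpha_i,\alpha_i),\qquad b_{ij}=(\alpha_i,\alpha_j)=d_ia_{ij}.$$
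Let $4\kappa$ be the eigenvalue of the Casimir element on $\mathfrak g$. The $q$-Cartan matrix $C$ and its inverse, expanded at $q=0$, are
$$C_{ij}=\frac{q^{b_{ij}}-q^{-b_{ij}}}{q^{d_i}-q^{-d_i}},\qquad (C^{-1})_{ij}=v_{ij}(q)=\sum_s v_{ij}^{(s)}q^s .$$

For $\hbar\in\mathbb C^\times$, the Yangian $Y_\hbar(\mathfrak g)$ has generators $\xi_{i,r},x^\pm_{i,r}$ ($i\in I$, $r\ge0$), subject to the Serre relations and
$$[\xi_{i,r},\xi_{j,s}]=0,\qquad [\xi_{i,0},x^\pm_{j,s}]=\pm b_{ij}x^\pm_{j,s},\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s},\tag{R1}$$
$$[\xi_{i,r+1},x^\pm_{j,s}]-[\xi_{i,r},x^\pm_{j,s+1}]=\pm\tfrac\hbar2b_{ij}\,(\xi_{i,r}x^\pm_{j,s}+x^\pm_{j,s}\xi_{i,r}),\tag{R2}$$
$$[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm\tfrac\hbar2b_{ij}\,(x^\pm_{i,r}x^\pm_{j,s}+x^\pm_{j,s}x^\pm_{i,r}).\tag{R3}$$
The generators with $r=0$ make every module a $\mathfrak g$-module. On a finite-dimensional module $V$, the currents
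$$\xi_i(u)=1+\hbar\sum_{r\ge0}\xi_{i,r}u^{-r-1},\qquad x_i^\pm(u)=\hbar\sum_{r\ge0}x^\pm_{i,r}u^{-r-1}$$
are rational functions (Lemma 1). Let $\sigma_i(V)$ be the set of poles of these three functions.

Drinfeld's classification [D] says that finite-dimensional irreducible modules correspond bijectively to tuples $(P_j)_{j\in I}$ of monic polynomials. The module attached to $(P_j)$ is generated by a vector killed by all $x^+_{j,r}$, on which $\xi_j(u)$ acts by $P_j(u+\hbar d_j)/P_j(u)$. The fundamental module $L_{\varpi_j}$ has $P_j=u$ and $P_k=1$ for $k\ne j$. We write $\mathsf Z(P)$ for the set of roots of $P$.

**Theorem** (Gautam–Wendlandt [GW, Theorem 5.2]). *One has $v_{ij}^{(s)}\ge0$ for $d_i\le s\le2\kappa-d_i$. If $V$ is the finite-dimensional irreducible module with Drinfeld polynomials $(P_j)$, then $\sigma_i(V)$ is the set of roots of*
$$Q_{i,V}(u)=\prod_{j\in I}\ \prod_{s=d_i}^{2\kappa-d_i}P_j\Bigl(u-\tfrac\hbar2(s-d_j)\Bigr)^{v_{ij}^{(s)}}.$$
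*That is,*
$$\sigma_i(V)=\bigcup_{j\in I}\bigl(\mathsf Z(P_j)+\sigma_i(L_{\varpi_j})\bigr),$$
$$\sigma_i(L_{\varpi_j})=\Bigl\{\tfrac\hbar2(s-d_j):\ d_i\le s\le2\kappa-d_i,\ v_{ij}^{(s)}>0\Bigr\}.$$

### Previous work

The proof in [GW, §§4–5] has four stages.

1. Meromorphic transfer operators are constructed by solving a difference equation. Writing down this equation uses a property of $C^{-1}$ computed type by type in [GTL2].
2. Their commutation relations with the partial fraction coefficients of $x_j^-(u)$ are computed. This gives a Yangian form of the Baxter polynomiality of Frenkel and Hernandez [FH].
3. Two inductions on weights identify $\sigma_i(V)$ with the roots of the Baxter polynomial of the lowest weight space.
4. That polynomial is computed from the lowest weight formula of Chari and Pressley [CP], which is quoted.

Hernandez and Zhang [HZ] later realized the normalized transfer operators as $R$-matrices for shifted Yangians. Friesen, Weekes and Wendlandt [FWW] factored $Q_{i,V}$ along a reduced word for $w_0$, relying on [GW] for its relation to poles. I know of no earlier proof of the full theorem that avoids these operators.

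### What is new

- Stages 1–3 are replaced by one observation (Lemma 2). A product of lowering operators between two extremal weight spaces is a linear functional on a polynomial ring. Modulo the annihilator of this functional, $\prod(u-z_k)$, taken over the variables of colour $i$, has scalar coefficients. The poles are read off in a few lines (Proposition 3).
- Sections 2–4 prove the theorem from the Chari–Pressley formula that [GW] quotes. Section 5 gives a short proof of that formula too, in which $\kappa$ comes from one differentiation at $q=1$.
- The proof also bounds the orders of the poles: $Q_{i,V}(u)$ is a common denominator of $\xi_i(u)$ and $x_i^\pm(u)$.

Section 6 extends the result to all finite-dimensional modules, and checks that $Q_{i,V}$ is the Baxter polynomial as defined in [GW].

Several ideas are borrowed. From [GW] I keep the $\mathfrak{sl}_2$ argument in Lemma 1, the plan of comparing highest and lowest weights, and the use of the symmetry $q\leftrightarrow q^{-1}$ in Section 4. Equation (4) is an instance of the Frenkel–Mukhin factorization [FM]. That the Cartan currents act through colour-symmetric polynomials is familiar from shuffle algebras; see [N]. The operators $T_i$ of Section 5 are the braid operators of [BP, C, T].

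## 2. The denominator of the currents

Multiplying each generator of index $r$ by $(2/\hbar)^r$ changes $\hbar$ to $2$. It multiplies all poles, and all roots of Drinfeld polynomials, by $2/\hbar$. **We therefore take $\hbar=2$.**

Let $V$ be a finite-dimensional module. Define linear maps $e_i,f_i,h_i:\mathbb C[z]\to\operatorname{End}V$ sending $z^r$ to $x^+_{i,r}$, $x^-_{i,r}$, $\xi_{i,r}$ respectively. Rational expressions in $u$ are expanded at $u=\infty$, and linear maps are applied to them coefficientwise. For example, $x_i^-(u)=f_i\bigl(\frac2{u-z}\bigr)$. By (R1),
$$[e_i(p),f_j(g)]=\delta_{ij}\,h_i(pg),\tag1$$
and $E_i=e_i(1)/d_i$, $F_i=f_i(1)$, $H_i=h_i(1)/d_i$ satisfy the $\mathfrak{sl}_2$ relations.

Multiply (R2) by $2u^{-r-1}$, sum over $r$, and use (R1). This gives
$$\xi_j(u)\,f_i\bigl((u-z+b_{ji})p\bigr)=f_i\bigl((u-z-b_{ji})p\bigr)\,\xi_j(u),$$
or equivalently
$$\xi_j(u)\,f_i(p)=f_i\Bigl(\frac{u-z-b_{ji}}{u-z+b_{ji}}\,p\Bigr)\,\xi_j(u).\tag2$$

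The following lemma is known ([GTL1, Proposition 3.6], [GW, Proposition 3.3]).

**Lemma 1.** *The maps $e_i,f_i,h_i$ have the same kernel, which is a nonzero ideal. Its monic generator $D_i$ is the least denominator of each of $\xi_i(u)$, $x_i^+(u)$, $x_i^-(u)$. In particular $\sigma_i(V)=\mathsf Z(D_i)$.*

*Proof.* If $e_i(p)=0$ or $f_i(p)=0$, then $h_i(pg)=0$ for all $g$, by (1). Conversely, suppose $h_i(p)=0$. Then $f_i(p)$ is a vector of weight $-2$ killed by $\operatorname{ad}E_i$ in the finite-dimensional $\mathfrak{sl}_2$-module $\operatorname{End}V$, so it is zero. Likewise $e_i(p)=0$. Hence the three kernels coincide and form an ideal, which is nonzero because $\dim V<\infty$.

The part of $p(u)x_i^-(u)$ with negative powers of $u$ is $2\sum_{r\ge0}f_i(z^rp)u^{-r-1}$. So $p(u)x_i^-(u)$ is a polynomial if and only if $D_i\mid p$. The same argument applies to $x_i^+(u)$ and $\xi_i(u)$. ∎

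## 3. One matrix coefficient

In Sections 3–5, $V$ is irreducible, with Drinfeld polynomials $(P_j)$ and highest vector $\Omega_\lambda$ of weight $\lambda=\sum_j(\deg P_j)\varpi_j$. Let $Y^-$ be the algebra generated by the $x^-_{i,r}$.

Relations (1) and (2) let us move any $\xi_{j,r}$ or $x^+_{j,r}$ through a monomial of $Y^-$, in either direction. Hence $Y^-\Omega_\lambda$ is a submodule, and so equals $V$. By $W$-invariance, all weights of $V$ lie between $w_0\lambda$ and $\lambda$, and $V_\nu$ is a line $\mathbb C\Omega_\nu$ for each $\nu\in W\lambda$. Let $\mu_j^\nu(u)\in\mathbb C(u)$ be the eigenvalue of $\xi_j(u)$ on this line.

Let $\pi\in V^*$ be the coefficient of $\Omega_{w_0\lambda}$ in the weight decomposition. Then $\pi x^+_{j,r}=0$ and $\pi\xi_j(u)=\mu_j^{w_0\lambda}(u)\pi$. So $\pi Y^-$ is a submodule of the irreducible right module $V^*$. Thus
$$V=Y^-\Omega_\lambda,\qquad V^*=\pi Y^-.\tag3$$

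For $\nu,\nu'\in W\lambda$, a *word from $\nu$ to $\nu'$* is a sequence $(i_1,\dots,i_N)$ in $I$ with $\nu-\nu'=\sum_k\alpha_{i_k}$. It defines a linear map
$$\phi:\mathbb C[z_1,\dots,z_N]\to V_{\nu'},\qquad p_1(z_1)\cdots p_N(z_N)\mapsto f_{i_1}(p_1)\cdots f_{i_N}(p_N)\,\Omega_\nu .$$
This map factors through the commutative algebra
$$R=\mathbb C[z_1,\dots,z_N]\,\big/\,\{g:\ \phi(gp)=0\text{ for all }p\}.$$
Call the word *nonzero* if $\phi\ne0$. In that case $R\neq0$, so $\mathbb C\subset R$.

**Lemma 2.** *For a nonzero word from $\nu$ to $\nu'$, the polynomials*
$$Q_i(u)=\prod_{k:\,i_k=i}(u-z_k)\in R[u]$$
*have coefficients in $\mathbb C$, and*
$$\frac{\mu_j^{\nu'}(u)}{\mu_j^\nu(u)}=\prod_{i\in I}\frac{Q_i(u-b_{ji})}{Q_i(u+b_{ji})}\qquad(j\in I).\tag4$$

*Proof.* Apply $\xi_j(u)$ to $\phi(p)$ and move it to the right using (2):
$$\mu_j^{\nu'}(u)\,\phi(p)=\mu_j^\nu(u)\,\phi\Bigl(p\prod_k\frac{u-z_k-b_{ji_k}}{u-z_k+b_{ji_k}}\Bigr).$$
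This holds for every $p$, so (4) holds in $R[[u^{-1}]]$.

Now take logarithms in (4). The coefficient of $u^{-r-1}$ in $\log\frac{u-z-b}{u-z+b}$ is $-2bz^r$ plus lower powers of $z$. Hence the power sums $S_{i,r}=\sum_{k:\,i_k=i}z_k^r\in R$ satisfy
$$\sum_i b_{ji}S_{i,r}\ \in\ \mathbb C+\operatorname{span}_{\mathbb C}\{S_{i,t}: i\in I,\ t<r\}\qquad(j\in I).$$
The matrix $(b_{ji})$ is invertible, so every $S_{i,r}$ is a scalar, by induction on $r$. By Newton's identities, so are the coefficients of $Q_i$. ∎

We rewrite (4) additively. Let $\Lambda=\bigoplus_{a\in\mathbb C}\mathbb Zq^a$ be the group ring of $(\mathbb C,+)$. It is a domain; let $K$ be its fraction field. For $g\in\mathbb C(u)^\times$ put $\operatorname{div}g=\sum_a\operatorname{ord}_a(g)\,q^a$, so that $\operatorname{div}g(u-c)=q^c\operatorname{div}g(u)$. Define $y^\nu\in K^I$ by
$$y_j^\nu=\frac{\operatorname{div}\mu_j^\nu}{q^{-d_j}-q^{d_j}}.$$
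In particular $y_j^\lambda=q^{-d_j}\operatorname{div}P_j$. Equation (4) becomes
$$y^\nu-y^{\nu'}=Cm,\qquad m=(\operatorname{div}Q_i)_{i\in I}.\tag5$$
Since $C$ is invertible, the monic polynomials $Q_i$ depend only on $\nu$ and $\nu'$, and not on the nonzero word. By (3), there is a nonzero word from $\lambda$ to $w_0\lambda$.

**Proposition 3.** *Let $Q_i$ be the polynomials attached to $(\nu,\nu')=(\lambda,w_0\lambda)$. Then $D_i$ divides $Q_i$, and every root of $Q_i$ is a root of $D_i$. Hence $\sigma_i(V)=\mathsf Z(Q_i)$.*

*Proof.* Let $A,B$ be monomials of $Y^-$, and consider $\pi\bigl(A\,f_i(Q_i)\,B\,\Omega_\lambda\bigr)$. Either it vanishes for weight reasons, or it has the form $\pi\phi\bigl(Q_i(z_k)p\bigr)$ for a word from $\lambda$ to $w_0\lambda$ with $i_k=i$. If that word is nonzero, then in $R$ we have
$$Q_i(z_k)=\prod_{l:\,i_l=i}(z_k-z_l)=0.$$
So the matrix coefficient vanishes in every case. By (3), $f_i(Q_i)=0$, that is, $D_i\mid Q_i$.

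Next fix one nonzero word from $\lambda$ to $w_0\lambda$, and let $a$ be a root of $Q_i$. If $i_k=i$, then $D_i(z_k)=0$ in $R$, because $f_i(D_i)=0$. So $a-z_k$ divides $D_i(a)-D_i(z_k)=D_i(a)$ in $R$. Taking the product over these $k$, we see that $Q_i(a)=0$ divides a power of the scalar $D_i(a)$. Thus $D_i(a)=0$. ∎

## 4. Proof of the theorem

It remains to solve (5) for $(\nu,\nu')=(\lambda,w_0\lambda)$. Identify the standard basis of $K^I$ with $(\varpi_j)$, so that $W$ acts $K$-linearly on $K^I$. In this notation, the Chari–Pressley formula [CP] reads as follows. We prove it in Section 5.

**Proposition 4.** *The number $2\kappa$ is an integer, and $y^{w_0\lambda}=q^{2\kappa}w_0\,y^\lambda$.*

By (5) and Proposition 4, $m=C^{-1}(1-q^{2\kappa}w_0)\,y^\lambda$. In coordinates,
$$\operatorname{div}Q_i=\sum_jM_{ij}\,q^{-d_j}\operatorname{div}P_j,\qquad M_{ij}=v_{ij}+q^{2\kappa}v_{ij^*}\in\mathbb Q(q).\tag6$$

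Taking $V=L_{\varpi_j}$ in (6) shows that $M_{ij}$ lies in $\Lambda$ and has nonnegative coefficients. Now $\Lambda$ is a free $\mathbb Z[q^{\pm1}]$-module with a basis containing $1$, so $\Lambda\cap\mathbb Q(q)=\mathbb Z[q^{\pm1}]$. Hence $M_{ij}$ is a Laurent polynomial. We bound its exponents.

*Lower bound* (as in [FO]). For $i\ne j$, the number $-b_{ij}$ is $0$ or $\max(d_i,d_j)$. So $C\cdot\operatorname{diag}(q^{d_j})$ has entries in $\mathbb Z[q]$ and is the identity matrix modulo $q$. Hence $v_{ij}\in q^{d_i}\mathbb Z[[q]]$ for all $j$. It follows that $M_{ij}$ has no terms of degree below $d_i$, and agrees with $v_{ij}$ in degrees at most $2\kappa$.

*Upper bound.* Since $C$ is invariant under $q\mapsto q^{-1}$, we have $M_{ij}(q)=q^{2\kappa}M_{ij^*}(q^{-1})$. So $M_{ij}$ has no terms of degree above $2\kappa-d_i$.

Therefore
$$M_{ij}=\sum_{s=d_i}^{2\kappa-d_i}v_{ij}^{(s)}q^s,$$
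and these coefficients are nonnegative. Now (6) says that $Q_i=Q_{i,V}$. Proposition 3 gives $\sigma_i(V)=\mathsf Z(Q_{i,V})$, and also $D_i\mid Q_{i,V}$. ∎

## 5. The lowest weight

This section uses only Sections 2 and 3. Define $K$-linear operators on $K^I$ by
$$T_i\,y=y-q^{d_i}y_i\,C\varpi_i .$$
That these operators compute the extremal eigenvalues is known [C, T, FWW]. Lemma 2 gives a direct proof.

**Lemma 5.** *Let $\nu\in W\lambda$, and suppose $n=\langle\nu,\alpha_i^\vee\rangle\ge0$. Then $y^{s_i\nu}=T_i\,y^\nu$, and $-y_i^{s_i\nu}$ is a sum of $n$ monomials $q^a$.*

*Proof.* Write $E,F,H$ for $E_i,F_i,H_i$, and put $X=d_i\,x_i^-(u)$. Then
$$[E,X]=\xi_i(u)-1,\qquad F+X=f_i\Bigl(\frac{u-z+2d_i}{u-z}\Bigr).$$
Sum (R3), with $j=i$, over $r+s=t-1$. The left side telescopes, and we get
$$[x^-_{i,0},x^-_{i,t}]=2d_i\sum_{r+s=t-1}x^-_{i,r}x^-_{i,s}.$$
This says $[F,X]=X^2$, or $X(F+X)=FX$. By induction on $n$,
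$$(F+X)^n=F^n+nF^{n-1}X.\tag7$$

Neither $\nu+\alpha_i$ nor its reflection $\nu-(n+1)\alpha_i$ is a weight of $V$, since both are longer than $\lambda$. Hence $E\Omega_\nu=0$, $F^n\Omega_\nu\ne0$ and $F^nX\Omega_\nu=0$. Apply $E$ to the last equation, using $[E,F^n]=nF^{n-1}(H-n+1)$:
$$nF^{n-1}X\Omega_\nu=(\mu_i^\nu(u)-1)\,F^n\Omega_\nu .\tag8$$

The word $(i,\dots,i)$ of length $n$ from $\nu$ to $s_i\nu$ is nonzero. Let $Q(u)=\prod_k(u-z_k)\in\mathbb C[u]$ be its polynomial from Lemma 2. By (7) and (8),
$$\mu_i^\nu(u)\,F^n\Omega_\nu=(F+X)^n\Omega_\nu=\phi\Bigl(\prod_{k=1}^n\frac{u-z_k+2d_i}{u-z_k}\Bigr)=\frac{Q(u+2d_i)}{Q(u)}\,F^n\Omega_\nu .$$
Thus $\operatorname{div}Q=q^{d_i}y_i^\nu$, and (5) gives $y^{s_i\nu}=T_iy^\nu$. Since $C_{ii}=q^{d_i}+q^{-d_i}$, the $i$-th coordinate of this vector is $-q^{2d_i}y_i^\nu=-q^{d_i}\operatorname{div}Q$. ∎

*Proof of Proposition 4.* Fix a reduced expression $w_0=s_{i_\ell}\cdots s_{i_1}$. The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ list the positive roots, each once. In particular
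$$\langle s_{i_{k-1}}\cdots s_{i_1}\lambda,\ \alpha_{i_k}^\vee\rangle=\langle\lambda,\beta_k^\vee\rangle\ge0 .$$
Lemma 5 therefore gives $y^{w_0\lambda}=Ty^\lambda$, where $T=T_{i_\ell}\cdots T_{i_1}$. The matrix $T$ has entries in $\mathbb Z[q^{\pm1}]$ and does not depend on $V$. We must show that $T=q^{2\kappa}w_0$.

Take $V=L_{\varpi_j}$, so that $y^\lambda=q^{-d_j}\varpi_j$. For each $i$, apply Lemma 5 to $\nu=s_iw_0\varpi_j$, for which $n=\delta_{ij^*}$. It shows that $-y_i^{w_0\lambda}$ is a single monomial if $i=j^*$, and is zero otherwise. Hence
$$T\varpi_j=q^{c_j}\,w_0\varpi_j\qquad\text{for some }c_j\in\mathbb Z.\tag9$$

To find $c_j$, we differentiate at $q=1$. We have $C(1)\varpi_i=\alpha_i$, and $C'(1)=0$ because $C(q)=C(q^{-1})$. So $T_i(1)=s_i$, and $T_i'(1)\gamma=-(\gamma,\alpha_i)\alpha_i$ for every weight $\gamma$. Since $s_{i_\ell}\cdots s_{i_{k+1}}\alpha_{i_k}=-w_0\beta_k$, the Leibniz rule gives
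$$T'(1)\gamma=w_0\sum_{k}(\gamma,\beta_k)\beta_k .$$
Taking the trace of the Casimir element on $\mathfrak g$ shows that the Killing form is $4\kappa\,(\cdot,\cdot)$. On the Cartan subalgebra this says $\sum_{\beta>0}(\gamma,\beta)\beta=2\kappa\gamma$. Hence $T'(1)=2\kappa\,w_0$, and comparison with (9) gives $c_j=2\kappa$. ∎

The identity $T=q^{2\kappa}w_0$ is itself known. In [FMu, §1.3] it is deduced from the lowest weight formula for quantum affine algebras; here the deduction runs the other way.

## 6. Two complements

**Arbitrary finite-dimensional modules** ([GW, Corollary 6.4]). *For any finite-dimensional $V$, the set $\sigma_i(V)$ is the union of the sets $\sigma_i(L)$ over the composition factors $L$ of $V$.*

*Proof.* Let $V'\subset V$ be a submodule, and let $D_i',D_i''$ be the polynomials of Lemma 1 for $V'$ and $V/V'$. Both divide $D_i$. Put $p=D_i'D_i''$. The operators $e_i(p)$ and $f_i(p)$ map $V$ into $V'$ and kill $V'$. So $h_i(p^2)=[e_i(p),f_i(p)]=0$, and $D_i\mid p^2$. Thus $\sigma_i(V)=\sigma_i(V')\cup\sigma_i(V/V')$, and we conclude by induction on length. ∎

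**Agreement with the Baxter polynomial.** In [GW, Theorem 5.2], the product formula is stated for a function $\mathcal Q_i$, defined as the ratio of the eigenvalues of the $i$-th transfer operator on $V_{w_0\lambda}$ and $V_\lambda$. We check that $\mathcal Q_i=Q_i$, so that this form of the statement is recovered as well.

Put $\rho_j=\mu_j^{w_0\lambda}/\mu_j^\lambda$. With $\hbar=2$, the definition in [GW, §4.3] says that $\mathcal Q_i(u)\sim u^{\deg Q_i}$ as $\operatorname{Re}u\to+\infty$, and that
$$\frac{\mathcal Q_i(u+4\kappa)}{\mathcal Q_i(u)}=\prod_{j,r}\rho_j(u+2\kappa+r)^{-c_{ij}^{(r)}}.$$
Here $c_{ij}(q)=\sum_rc_{ij}^{(r)}q^r=c_{ij}(q^{-1})$ is determined by
$$\sum_jc_{ij}(q)\,(q^{b_{jk}}-q^{-b_{jk}})=\delta_{ik}\,(q^{2\kappa}-q^{-2\kappa}).$$
By (4), the product above has divisor $(q^{-4\kappa}-1)\operatorname{div}Q_i$. It takes the value $1$ at infinity, so it equals $Q_i(u+4\kappa)/Q_i(u)$. Hence $\mathcal Q_i/Q_i$ has period $4\kappa$ and tends to $1$ as $\operatorname{Re}u\to+\infty$. Therefore $\mathcal Q_i=Q_i=Q_{i,V}$.
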